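\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bh}{\mathbf h}
\newcommand{\dbar}{\bar\partial}
\newcommand{\git}{/\!\!/}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
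\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\CL}{CL}

\begin{document}
\title{Conformal limits for all polystable parabolic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every polystable parabolic Higgs bundle of degree zero on a compact Riemann surface has a conformal limit. This removes both hypotheses from the existence theorem of Collier, Fredrickson and Wentworth: the flags and residues are arbitrary, and the associated Hodge bundle need not be stable. The result is new even without punctures. It follows from a complete asymptotic expansion, in fractional powers of $R$, of the harmonic metric of $(\cE(\alpha),R\Phi)$ as $R\to0$. We also show that the limit is a semistable parabolic logarithmic $\hbar$-connection, and we compute its weights and complex masses.
\end{abstract}

\maketitle
\tableofcontents

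\section{Introduction}

There are two ways to pass from a polystable Higgs bundle to a flat connection. The nonabelian Hodge correspondence uses one harmonic metric, and it is always defined. The conformal limit uses the harmonic metrics of all rescalings of the Higgs field, and it sends the scale to zero together with the twistor parameter. These metrics usually degenerate, so it is not clear that the limit exists.

The conformal limit was introduced by Gaiotto \cite{Gaiotto}, who conjectured that it takes the Hitchin section to the space of opers. On closed surfaces this was proved in \cite{DFKMMN}. Collier and Wentworth \cite{CW} then showed that the limit exists whenever the \emph{associated Hodge bundle} $\lim_{t\to0}[\cE,t\Phi]$ is stable. Collier, Fredrickson and Wentworth \cite[Thm.\ 1.1]{CFW} extended this to parabolic Higgs bundles under two hypotheses:
\begin{enumerate}
\item[(a)] the flags are full, or the Higgs field is strongly parabolic (their Assumption A);
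\item[(b)] the associated Hodge bundle is stable.
\end{enumerate}

Their proof applies the implicit function theorem at the Hodge bundle, and it needs both hypotheses. Without (a), the harmonic metrics have logarithmic terms governed by the Jordan type of the residue, and this type can jump in the limit. Extending the analysis to that case is left open in \cite{CFW}. Without (b), the linearized equation is not invertible. Here the best result we know is due to Kwong \cite{Kwong}. On a closed surface, if the Hodge bundle has zero Higgs field or abelian automorphism group, he proves existence on a Lagrangian sublocus of the upward flow. Some polystable $\mathsf{SL}(2,\mathbb R)$ cases are treated by Silva and Gothen \cite{SG}. In this paper we remove (a) and (b) together.

\subsection{Existence of conformal limits}
Let $X$ be a compact Riemann surface, let $D\subset X$ be finite and possibly empty, and put $X^\times=X\setminus D$. A parabolic Higgs bundle $(\cE(\alpha),\Phi)$ consists of a rank $n$ holomorphic bundle $\cE=(E,\dbar_E)$, a flag with weights in $[0,1)$ at each point of $D$, and a map $\Phi:\cE\to\cE\otimes K_X(D)$ whose residues preserve the flags. Stability is as in \cite[\S2]{CFW}. We assume that the parabolic degree is zero and put no other condition on the determinant, so the $\mathsf{SL}(n,\C)$ case is included.

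Suppose that $(\cE(\alpha),\Phi)$ is polystable. For $R>0$ let $h_R$ be a harmonic metric for $(\cE(\alpha),R\Phi)$. For $\hbar\in\C^*$, the connection
\[
D_{R,\hbar}=\dbar_E+\partial_E^{h_R}+\hbar^{-1}\Phi+\hbar R^2\Phi^{*_{h_R}}
\]
on $E|_{X^\times}$ is flat and independent of the choice of $h_R$. Its limit as $R\to0$ is the \emph{$\hbar$-conformal limit} $\CL_\hbar(\cE(\alpha),\Phi)$. Limits and expansions are taken in the $C^\infty$ topology on compact subsets of $X^\times$, with no change of gauge.

\begin{Theorem}[{\sc Conformal limit}]\label{thm:main}
Let $(\cE(\alpha),\Phi)$ be any polystable parabolic Higgs bundle of degree zero. Then $\CL_\hbar(\cE(\alpha),\Phi)$ exists for every $\hbar\in\C^*$. Moreover, for some integer $N\geq1$, the family $D_{R,\hbar}$ has an asymptotic expansion in nonnegative integer powers of $R^{2/N}$.
\end{Theorem}

This comes from the following description of how the metrics degenerate.

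\begin{Theorem}[{\sc Expansion of the harmonic metric}]\label{thm:metric}
Let $(\cE(\alpha),\Phi)$ be stable. There are an integer $N\ge1$ and a smooth diagonalizable endomorphism $\lambda$ of $E|_{X^\times}$, with constant eigenvalues in $\frac1N\mathbb Z$, such that the following hold.
\begin{enumerate}
\item As $R\to0$, the pair $R^\lambda(\dbar_E,R\Phi)R^{-\lambda}$ converges to a polystable representative $(\dbar_0,\Phi_0)$ of the associated Hodge bundle.
\item There is a harmonic metric $h_0$ for $(\dbar_0,\Phi_0)$ for which $\lambda$ is self-adjoint and, after each $h_R$ is multiplied by a suitable positive constant,
\[
R^{-2\lambda}h_0^{-1}h_R\ \sim\ \sum_{b\geq0}R^{2b/N}S_b ,\qquad S_0\text{ unipotent}.
\]
\item If $\dbar_0+\partial_0$ is the Chern connection of $h_0$, then
\[
\CL_\hbar(\cE(\alpha),\Phi)=\dbar_E+\hbar^{-1}\Phi+S_0^{-1}\circ(\partial_0+\hbar\Phi_0^{*_{h_0}})\circ S_0 .
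\]
\end{enumerate}
\end{Theorem}

When the Hodge bundle is strictly polystable, many endomorphisms $\lambda$ satisfy (1). Finding one that also satisfies (2) is part of the proof.

\subsection{The limiting $\hbar$-connection}
Multiplying the $(1,0)$ part of $\CL_\hbar$ by $\hbar$ gives a holomorphic $\hbar$-connection on $X^\times$. As in \cite{CFW}, the eigenvalues of a residue are called \emph{complex masses}. The table of \cite[Thm.\ 1.4]{CFW} holds in general.

\begin{Theorem}[{\sc Weights and masses}]\label{thm:table}
In the setting of Theorem \ref{thm:main}, $\CL_\hbar(\cE(\alpha),\Phi)$ extends to a semistable parabolic logarithmic $\hbar$-connection on $X$ with the following data:
\[
\begin{tabular}{|c|c|c|}\hline
 &$(\cE(\alpha),\Phi)$&$\CL_\hbar(\cE(\alpha),\Phi)$\\\hline
parabolic weights&$\alpha$&$\alpha$\\\hline
complex masses&$\mu$&$\hbar\alpha+\mu$\\\hline
\end{tabular}
\]
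It has the same associated Hodge bundle as $(\cE(\alpha),\Phi)$, and it is stable if that Hodge bundle is stable. These extensions form a holomorphic family over $\hbar\in\C$ whose fiber at $0$ is $(\cE(\alpha),\Phi)$.
\end{Theorem}

\begin{Remark}
Under (a) and (b), \cite{CFW} also proves that $\CL_\hbar$ is a biholomorphism between fibers of the Bia{\l}ynicki-Birula strata. We do not extend that statement here.
\end{Remark}

\subsection{Method and organization of paper}
We replace $R$ by a complex parameter $t=q^N$. In a suitable gauge, meromorphic in $q$, the harmonic metric of $(\cE(\alpha),t\Phi)$ turns out to have a Taylor expansion in $q$ and $\bar q$. Returning to the original gauge creates poles in $q$ but none in $\bar q$. The original metric depends only on $|q|$, so the poles in $q$ must cancel from the connection.

Two devices produce the Taylor expansion. The first, in \S\ref{sec:objects}, encodes each residue by a representation of a type $A$ quiver, as in \cite{KP,CB}. A jump in Jordan type then becomes a jump in an automorphism group, so that the failure of (a) is an instance of the failure of (b). The links between conjugacy classes, quivers and Nahm's equations are known; see Kronheimer \cite{Kronheimer}, Kobak and Swann \cite{KS}, and Bielawski \cite{Bielawski}.

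The second device deals with automorphisms. In \S\ref{sec:analytic} we reduce the coupled equations to a finite dimensional moment map equation, following the pattern of \cite{Szekelyhidi} but in formal power series. Appendix \ref{app} solves that equation by induction on stabilizers. The induction resembles Kirwan's partial desingularization \cite{Kirwan} and the iterated filtrations of \cite{HKKP}. Kempf--Ness theory was applied to conformal limits earlier in \cite{Kwong}.

In \S\ref{sec:limits} we show that the formal solution is asymptotic to the true one, and we prove the three theorems.

\section{Parabolic objects and their tails}\label{sec:objects}

We omit the point $p\in D$ from the notation. Terms attached to punctures are summed over $D$, and they are absent if $D=\emptyset$.

\subsection{Cylindrical ends}
Near $p$ choose a coordinate $z$ and a holomorphic frame $s_1,\dots,s_n$ adapted to the flag, where $s_l$ has weight $\alpha_l$. Put $w=\tau+i\theta=-\log z$. We call the punctured disk a \emph{cusp}, and we write $X_T$ for the complement of the regions $\tau>T$. Fix a conformal metric equal to $d\tau^2+d\theta^2$ on the cusps, with Laplacian $\Delta=\partial_\tau^2+\partial_\theta^2$ there.

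On a cusp we write endomorphisms and metrics as matrices in the multivalued frame $e_l=z^{-\alpha_l}s_l$. These are functions on a half plane, and $w\mapsto w+2\pi i$ conjugates them by a fixed diagonal unitary matrix. Grouping the $e_l$ by weight splits $W_0=\C^n$ into \emph{blocks}. Let $\fl$ be the algebra of block diagonal matrices.

A matrix function is \emph{tempered} if each of its derivatives has polynomial growth in $\tau$. It is \emph{Schwartz} if each derivative is $O(\tau^{-m})$ for all $m$. We write $\equiv$ for equality on the cusps modulo Schwartz terms. We call $F$ \emph{moderate} if $F\equiv f(\tau)$ for a tempered $\fl$-valued function $f$.

The Fourier frequencies in $\theta$ form a discrete set, and the part of $F$ of frequency zero is $\fl$-valued. The remaining part is controlled by $\partial_\theta^mF$ for every $m\geq1$. Hence
\begin{equation}\label{eq:symbol}
|\nabla^mF|\leq C_m\tau^{C-m}\ \text{ for all }m\quad\Longrightarrow\quad F\text{ is moderate}.
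\end{equation}
A holomorphic $F$ of polynomial growth is the same thing as a flag preserving endomorphism near $p$, and it converges exponentially to an element of $\fl$. In particular $\Phi\equiv A\,dw$, where $-A\in\fl$ is the graded residue.

\subsection{Harmonic metrics}
Given a pair $(\dbar,\Phi)$ and a metric $h$ with adjoint $\dagger$, set
\[
D''=\dbar+\Phi,\qquad D'=\partial^h+\Phi^\dagger,\qquad
\cM_E(h)=\tfrac{i}{2\pi}[D'',D']=\tfrac i{2\pi}\bigl(F_h+[\Phi,\Phi^\dagger]\bigr).
\]
This makes sense even when $\Phi$ is not holomorphic. The Hitchin equation is $\cM_E(h)=0$. We use four known facts about Higgs bundles.

\begin{itemize}
\item[(H1)] \cite[\S\S4--7]{Simpson90} A polystable parabolic Higgs bundle of degree zero has a solution $h$, unique up to automorphisms, such that $h^{\pm1}$ has polynomial growth in $\tau$. This is the harmonic metric. Suppose $A$ is nilpotent, and let $Y\in\fl$ be the neutral element of an $\mathfrak{sl}_2$-triple with $[Y,A]=2A$. Then the matrix of $h$ in the frame $e\,\tau^{Y/2}$ is bounded with bounded inverse.

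\item[(H2)] \cite[Lemma 3.1]{Simpson88} If $h$ is any metric and $hH$ solves the Hitchin equation, then
\[
\Delta\tr H\geq c\,|(D''H)H^{-1/2}|^2-C|\cM_E(h)|\tr H,\qquad
\Delta\log\tr H\geq-C|\cM_E(h)| .
\]
The norms are those of $h$, and $c,C>0$ depend only on $n$.

\item[(H3)] (\cite[Prop.\ 1]{BS} and elliptic regularity.) On a disk, let $(\dbar,\Phi)$ range over a $C^\infty$-bounded set. Solutions $h$ with $h^{\pm1}$ uniformly bounded are then $C^\infty$-bounded on smaller disks.

\item[(H4)] Let $(\cE(\alpha),\Phi)$ be stable and $\delta>0$ small. Take $L^2$ norms with weight $e^{-\delta\tau}$, using a metric for which $e$ is unitary. Then $\inf_{c\in\C}\|\xi-c\|\leq C\|D''\xi\|$ for all endomorphisms $\xi$ of finite norm.
\end{itemize}
For (H4), note that $\dbar_E$ is Fredholm on the weighted spaces by \cite{LM}. Its kernel consists of the parabolic endomorphisms, and by stability only the scalars among these commute with $\Phi$.

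\subsection{Nahm's equation and tails}
For $\Phi=A\,dw$ and a block diagonal metric $k(\tau)$, the Hitchin equation is \emph{Nahm's equation}
\begin{equation}\label{eq:nahm}
B'=-2[A,A^\dagger],\qquad B=-\tfrac12k^{-1}k' .
\end{equation}
In this case $D'=\partial-B\,dw+A^\dagger d\bar w$.

\begin{Definition}[{\sc tail}]
A \emph{tail} consists of vector spaces $W_1,\dots,W_n$ split into blocks, with $W_n=0$, block preserving maps $a_j:W_j\to W_{j-1}$ and $b_j:W_{j-1}\to W_j$, and numbers $c_j$, for $1\leq j\leq n$. It is a \emph{tail for $A$} if it satisfies the \emph{relations}
\begin{equation}\label{eq:rel}
A=a_1b_1+c_1,\qquad b_ja_j+c_j=a_{j+1}b_{j+1}+c_{j+1}\quad(1\leq j<n).
\end{equation}
We denote these endomorphisms of $W_0,W_1,\dots$ by $A_0=A,A_1,\dots$.
\end{Definition}

The products $ab$ and $ba$ have the same nonzero eigenvalues. So on each block the characteristic polynomial of $A$ is $\prod_j(x-c_j)^{d_{j-1}-d_j}$, where $d_j$ is the dimension of that block of $W_j$.

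Every $A\in\fl$ has a \emph{standard tail}. Here $c_1,\dots,c_n$ are the eigenvalues of $A$, the space $W_j$ is the image of $\prod_{l\leq j}(A-c_l)$, the map $a_j$ is the inclusion, and $b_j=A-c_j$. The $a_j$ are injective and the $b_j$ are surjective.

Given block diagonal metrics $k_j$ on the $W_j$, put
\[
B_{j-1}=a_ja_j^\dagger-b_j^\dagger b_j,\quad B_j^-=a_j^\dagger a_j-b_jb_j^\dagger,\quad m_j=B_j-B_j^-,\quad
\mathsf e=\sum_j\bigl(|a_j|^2+|b_j|^2\bigr).
\]
A variation $\delta k_j=k_j\eta_j$ gives $\delta\mathsf e=\tr(\eta_0B_0)+\sum_{j\geq1}\tr(\eta_jm_j)$. Thus the \emph{tail equations} $m_j=0$, $j\geq1$, describe the critical points of $\mathsf e$ with $k_0$ fixed.

\begin{Lemma}[{\sc Tail flow}]\label{lem:flow}
Consider a tail for $A$, with metrics solving the tail equations at time $T_0$.
\begin{enumerate}
\item The flow $k_j'=-2k_jB_j$ exists for all $\tau\geq T_0$ and preserves the tail equations. The metric $k=k_0$ solves \eqref{eq:nahm} with $B=B_0$, and
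\begin{equation}\label{eq:BHT}
(a_j^\dagger)'=2(A_j^\dagger b_j-b_jA_{j-1}^\dagger),\qquad
(b_j^\dagger)'=2(a_jA_j^\dagger-A_{j-1}^\dagger a_j).
\end{equation}
\item On each block, $A-\hbar B-\hbar^2A^\dagger$ has characteristic polynomial $\prod_j(x-c_j+\hbar^2\bar c_j)^{d_{j-1}-d_j}$.
\item $|B|_k\leq\min\{\mathsf e(T_0),\,C/(\tau-T_0)\}$, where $C$ depends only on $n$.
\item $k$ is the only solution of \eqref{eq:nahm} with its initial value for which $k^{\pm1}$ has polynomial growth.
\end{enumerate}
Parts (1) and (2) also hold for formal or finite order deformations of such data.
\end{Lemma}

\begin{proof}
(1) First evolve one edge by itself, by $k_{j-1}'=-2k_{j-1}B_{j-1}$ and $k_j'=-2k_jB_j^-$. This is the Basu--Harvey--Terashima flow studied in \cite{Bielawski}. We have
\[
(a_j^\dagger)'=2B_j^-a_j^\dagger-2a_j^\dagger B_{j-1},\qquad
(b_j^\dagger)'=2B_{j-1}b_j^\dagger-2b_j^\dagger B_j^-,
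\]
and expanding these gives \eqref{eq:BHT}. It follows that $B_{j-1}'=-2[A_{j-1},A_{j-1}^\dagger]$ and $(B_j^-)'=-2[A_j,A_j^\dagger]$.

The two edges meeting at $W_j$ therefore give solutions of the same second order equation. Their Cauchy data agree because $m_j=0$, so they coincide. Along the resulting flow $\mathsf e'=-2|B_0|^2\leq0$ and $|B_j|\leq\mathsf e$, so the flow exists for all time.

(2) By the tail equations, $(a_j+\hbar b_j^\dagger,\ b_j-\hbar a_j^\dagger,\ c_j-\hbar^2\bar c_j)$ is a tail for $A-\hbar B-\hbar^2A^\dagger$.

(3) Put $f=|B|^2$. By (2), the coefficient of $\hbar^2$ in $\tr(A-\hbar B-\hbar^2A^\dagger)^2$ gives $f=2(|A|^2-\sum|c|^2)$, where $c$ runs over the eigenvalues of $A$. Henrici's inequality \cite{Henrici} bounds this by $C|[A,A^\dagger]|$. Equation \eqref{eq:nahm} then gives
\[
f''=8|[A,A^\dagger]|^2+8|[B,A]|^2\geq C^{-1}f^2 .
\]
Compare $f$ with a large multiple of $(\tau-T_0)^{-2}+(T-\tau)^{-2}$, and let $T\to\infty$.

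(4) Polynomial growth follows from (3). If $\tilde k$ is another such solution, then $\log\tr(k^{-1}\tilde k)$ and $\log\tr(\tilde k^{-1}k)$ are convex by (H2). They grow sublinearly, so they are nonincreasing. Both traces are thus at most $n$, which forces $\tilde k=k$.

The proofs of (1) and (2) apply order by order to deformations, whose coefficients satisfy linear differential equations.
\end{proof}

\subsection{Degeneration to a Hodge bundle}
Until further notice $(\cE(\alpha),\Phi)$ is stable, and the spaces $W_j$ are those of its standard tails.

Let $\cY$ be the affine space of tuples $(D'',a_j,b_j,c_j)$ with $D''\equiv\dbar_E+A\,dw$ for some constant $A\in\fl$. We require neither holomorphicity of the Higgs field nor the relations. Our Higgs bundle with its standard tails is a point $\by\in\cY$.

Let $\fA$ be the algebra of tuples $\xi=(\xi_E,\xi_0,\xi_1,\dots)$, where $\xi_j$ is a block preserving endomorphism of $W_j$ and $\xi_E$ is a smooth endomorphism of $E|_{X^\times}$ with $\xi_E\equiv\xi_0$. The group $\fA^\times$ acts on $\cY$ by conjugation. The infinitesimal action is
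\[
[\xi,\by]=(-D''\xi_E,\ \xi_{j-1}a_j-a_j\xi_j,\ \xi_jb_j-b_j\xi_{j-1},\ 0).
\]
It commutes with the scaling $t\cdot\by=(\dbar+t\Phi,a_j,tb_j,tc_j)$. Both actions preserve the relations.

A \emph{grading} is a rational linear combination $\lambda\in\fA$ of complementary idempotents. We write
\[
t^\Lambda\by=t^\lambda(t\cdot\by)t^{-\lambda},\qquad t=q^N,
\]
where $N$ clears denominators. A tangent vector or an endomorphism has \emph{weight} $j$ if this action multiplies it by $t^j$.

\begin{Proposition}\label{prop:degenerate}
There is a grading for which $t^\Lambda\by$ is polynomial in $q$ and its value $\by_0$ at $q=0$ has the following properties. Its bundle part $D_0''=\dbar_0+\Phi_0$ is a polystable parabolic Higgs bundle of degree zero. On the cusps, $\dbar_0=\dbar_E$ and $\Phi_0\equiv A^\circ dw$ with $A^\circ$ nilpotent. Its tails have closed orbits under the block preserving automorphisms of $W_1,\dots,W_n$.
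\end{Proposition}

\begin{proof}
By Simpson's iteration \cite{Simpson10}, in the parabolic form of \cite[Prop.\ A.3]{CFW}, there is a filtration of $\cE$ by subbundles with $\Phi(F^j)\subset F^{j-1}\otimes K_X(D)$ whose graded Higgs bundle is semistable. That argument uses neither Assumption A nor a condition on the determinant.

The socle filtration of the graded Higgs bundle is canonical and is unchanged when the Higgs field is scaled. It is therefore graded, and it defines a refinement of $F$. Choose the frames $s_l$ adapted to this refinement as well as to the flags, and extend them to a smooth splitting. Give the pieces of $F^j/F^{j+1}$ the weights $j+\epsilon l$, where $l$ indexes the socle filtration and is larger on smaller subobjects. For small rational $\epsilon>0$, the bundle part of $t^\Lambda\by$ is polynomial with polystable limit. The matrix $A^\circ$ is nilpotent because it has weight $-1$.

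The matrix $A(t)=t\,t^\lambda At^{-\lambda}$ is polynomial in $q$. In bases of the free $\C[q]$-modules $\prod_{l\leq j}(A(t)-tc_l)\,W_0[q]$, the standard tail of $A(t)$ has polynomial entries. So the scaled tails converge in the invariant theoretic quotient by the automorphisms of $W_1,\dots,W_n$. Lemma \ref{lem:HM} now supplies the components $\lambda_j$ for $j\geq1$.
\end{proof}

The point $\by_0$ is fixed from now on. We put $\fg=\{\xi\in\fA:[\xi,\by_0]=0\}$.

\section{Analytic theory at the Hodge bundle}\label{sec:analytic}

The aim of this section is Proposition \ref{prop:reduction}, which reduces the Hitchin and tail equations near $\by_0$ to an equation with values in $\fg$.

\subsection{The background metric}
Fix a harmonic metric $h_0$ for $D_0''$, and let $Y$ be as in (H1). Let $\tilde k$ be the matrix of $k$ in the frame $e\,\tau^{Y/2}$. In the variables $s=\log\tau$ and $Z=(\tilde k,d\tilde k/ds)$, equation \eqref{eq:nahm} takes the form
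\begin{equation}\label{eq:auto}
dZ/ds=\mathsf F(Z,\tilde A),\qquad \tilde A=\tau\cdot\tau^{-Y/2}A\,\tau^{Y/2},
\end{equation}
with $\mathsf F$ smooth and independent of $s$. If $A=A^\circ$, then $\tilde A=A^\circ$.

The next lemma is a weak form of the nilpotent orbit theorem \cite{Schmid}.

\begin{Lemma}\label{lem:base}
For some $T_0$ there is a solution $k^\circ$ of Nahm's equation for $A^\circ$ on $[T_0,\infty)$ with $h_0\equiv k^\circ$. Its trajectory $Z$ stays in a compact set.
\end{Lemma}

\begin{proof}
Take a disk of radius $T/2$ in the half plane, centered at a point with $\tau=T$. Rescale it to unit size and use the frame $e\,T^{Y/2}$. The Higgs field and $h_0^{\pm1}$ are then bounded independently of $T$, so (H3) bounds all derivatives of $h_0$. By \eqref{eq:symbol}, $h_0$ is moderate. Its part of frequency zero gives a curve $Z_1$ in a compact set which solves \eqref{eq:auto} up to an error $r(s)$, where $r=O(e^{-ms})$ for all $m$.

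Choose $m$ larger than twice the Lipschitz constant of $\mathsf F$ near this compact set. For large $s_0$, the map
\[
U\longmapsto-\int_s^\infty\bigl(\mathsf F(Z_1+U,A^\circ)-\mathsf F(Z_1,A^\circ)-r\bigr)
\]
is a contraction of the unit ball for the norm $\sup_{s\geq s_0}e^{ms}|U|$. Its fixed point gives an exact solution $Z_1+U$. By uniqueness $U=O(e^{-ms})$ for all $m$, and the equation gives the same decay for the derivatives.
\end{proof}

The linearization of \eqref{eq:auto} at $k^\circ$ has bounded coefficients. Its fundamental solution and the inverse therefore grow polynomially in $\tau$. By variation of constants, solutions with a tempered source are tempered. Likewise, a function solving the linearized equation modulo Schwartz terms differs from an exact solution by a Schwartz function.

The tails of $\by_0$ have closed orbits. By \cite{KN}, they carry metrics solving the tail equations with $k_0=k^\circ(T_0)$. Let $k_j^\circ(\tau)$ be their flow. Lemma \ref{lem:flow}(4) gives $k_0^\circ=k^\circ$. We set $\bh_0=(h_0,k_j^\circ(T_0))$, and we write $*$ for adjoints in the background metrics.

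\subsection{Admissible metrics}
Formal objects below are power series in finitely many complex variables and their conjugates. Conditions on them are imposed coefficientwise.

\begin{Definition}[{\sc admissible metric}]
Let $\by_1$ be a formal deformation of $\by_0$ in $\cY$. Let $\bh=(h,k_0,k_1,\dots)=\bh_0H$ be a formal hermitian deformation of $\bh_0$. Let $k(\tau)$ be the formal solution of \eqref{eq:nahm} with $k(T_0)=k_0$ and $B(T_0)=B_0$, where $A$ and $B_0$ are those of $(\by_1,\bh)$. We call $\bh$ \emph{admissible} if $h\equiv k$.
\end{Definition}

The coefficients of $k$ are tempered. For admissible $\bh$, the first component of
\[
\cM(\by_1,\bh)=(\cM_E(h),m_1,m_2,\dots)
\]
is therefore Schwartz. We pair such tuples with $\xi\in\fA$ by
\[
\langle\cM,\xi\rangle=\int_{X^\times}\tr(\cM_E\,\xi_E)+\sum_{j\geq1}\tr(m_j\xi_j).
\]

Put $\by_1^\dagger=(D',a_j^\dagger,b_j^\dagger)$. Let $\bu=(u_E,u^a_j,u^b_j,u_j^c)$ be tangent to $\cY$, with $u_E\equiv u^Adw$. For a tuple $\bx=(x_E,x^a_j,x^b_j)$ with the arrows reversed, set
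\[
\{\bu,\bx\}_\tail=\sum_j\bigl(\tr(u_j^ax_j^a)+\tr(u_j^bx_j^b)\bigr),\qquad
\{\bu,\bx\}_T=\frac i{2\pi}\int_{X_T}\tr(u_E\wedge x_E)+\{\bu,\bx\}_\tail .
\]
By cyclicity of the trace,
\begin{equation}\label{eq:tailid}
\tr(\xi_0B_0)+\sum_{j\geq1}\tr(\xi_jm_j)=\{[\xi,\by_1],\by_1^\dagger\}_\tail .
\end{equation}
An admissible metric defines a linear functional on the tangent space of $\cY$:
\begin{equation}\label{eq:Omega}
\Omega(\bu)=\lim_{T\to\infty}\Bigl(\{\bu,\by_1^\dagger-\by_0^\dagger\}_T-2\int_{T_0}^T\tr\bigl(u^A(A^\dagger-A^{\circ*})\bigr)\,d\tau\Bigr).
\end{equation}
The adjoints in the last integral are taken in $k(\tau)$ and $k^\circ(\tau)$. The limit exists because $\frac i{2\pi}dw\wedge d\bar w$ integrates over $\theta$ to $2\,d\tau$, so the two integrands cancel modulo Schwartz terms.

If $u_E=\beta+\varphi$ is the decomposition into types $(0,1)$ and $(1,0)$, put
\[
\bu^\star=\bigl(-\beta^*+\varphi^*,(u_j^a)^*,(u_j^b)^*\bigr),\qquad(\bu_1,\bu_2)_T=\{\bu_1,\bu_2^\star\}_T ,
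\]
with the tail adjoints taken in $k_j^\circ(T)$. This is an $L^2$ product on $X_T$ plus a positive definite product on the tail maps.

Call a tangent vector $v$ at $\by_0$ \emph{closed} if it satisfies the linearized relations and all $v_j^c$ vanish. Suppose that $v$ is closed and that, to first order in $\epsilon$, the metric $\bh_0(1+\epsilon\eta+\bar\epsilon\eta^*)$ is admissible for $\by_0+\epsilon v$ and solves $\cM=0$. Lemma \ref{lem:flow} applies to first order and defines $\eta(T)=(\eta_E,\eta_j(T))$ for $T\geq T_0$. Put
\[
\hat v_T=v+[\eta(T),\by_0].
\]

\begin{Lemma}[{\sc Green's formulas}]\label{lem:green}
In this situation the following hold.
\begin{enumerate}
\item Let $\xi(T)=(\xi_E,\xi_j(T))$, with $\xi_E$ moderate and $\xi_E\equiv\xi_0(\tau)$. Then $([\xi(T),\by_0],\hat v_T)_T\to0$ as $T\to\infty$.
\item If $v_1$ is closed, the coefficient of $\bar\epsilon$ in $\Omega(v_1)$ is $\lim_T(v_1,\hat v_T)_T$.
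\item If $(\hat v_T,\hat v_T)_T\to0$, then $\eta\in\fA$ and $v+[\eta,\by_0]=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\delta$ denote the coefficient of $\bar\epsilon$. In general, the point $\by_1=\by_0+\bu$ with the metric $\bh_0H$ has $\by_1^\dagger=H^{-1}(\by_0^\dagger+\bu^\star)H$. Hence $\delta\by_1^\dagger=\hat v_T^\star$ at time $T$.

(1) The Hitchin equation gives $D_0''\hat v_E^\star=0$. The $(1,0)$ part of $\hat v_E^\star$ is $-\delta B\,dw$ modulo Schwartz terms. By Stokes' theorem, the integral in $([\xi,\by_0],\hat v_T)_T$ equals $-\tr(\xi_0\,\delta B)(T)+o(1)$. By \eqref{eq:tailid} at time $T$, the tail term equals $\tr(\xi_0\,\delta B)(T)$.

(2) Apply $\delta$ to \eqref{eq:BHT} and pair with $v_1$. The $j$th edge contributes $2\tr(\dot A_j\,\delta A_j^\dagger)-2\tr(\dot A_{j-1}\,\delta A_{j-1}^\dagger)$, where $\dot A_j$ is the variation of $A_j$ along $v_1$. Since $v_1$ is closed, the sum telescopes:
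\begin{equation}\label{eq:telescope}
\frac d{dT}\{v_1,\hat v_T^\star\}_\tail=-2\tr(v_1^A\,\delta A^\dagger).
\end{equation}
So the last integral in \eqref{eq:Omega} exactly moves the tail term from time $T_0$ to time $T$.

(3) The hypothesis gives $\hat v_E=0$, so $\delta B$ and $\delta A^\dagger$ are Schwartz. Applying $\delta$ to \eqref{eq:nahm} and to $(A^\dagger)'=2[B,A^\dagger]$ shows that they solve a homogeneous linear system. Its coefficients are $O(1/\tau)$ in the metric $k^\circ$, so nonzero solutions decay at most polynomially. Hence $\delta B=\delta A^\dagger=0$.

As $\delta B=-\frac12(\eta_0')^*$, the function $\eta_0$ is constant and $\eta\in\fA$. The pairing in (1) now vanishes for every $T$, and $(v,\hat v_T)_T$ is constant by \eqref{eq:telescope}. Thus $(\hat v_T,\hat v_T)_T$ is constant, hence zero, and $\hat v_{T_0}=0$.
\end{proof}

\subsection{The linearized equation}
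Let $\fT$ be the space of $\eta$ for which $\bh_0(1+\epsilon\eta+\bar\epsilon\eta^*)$ is admissible for $\by_0$ to first order. Let $L\eta$ be the coefficient of $\epsilon$ in $\cM$. The operator $L$ commutes with $*$, and its first component is $\frac i{2\pi}D_0''D_0'\eta_E$.

\begin{Lemma}\label{lem:kernel}
We have $\ker L=\fg$. In particular, $\fg$ is a finite dimensional $*$-algebra which commutes with $\by_0^\dagger$. For $\xi\in\fg$ and any admissible $(\by_1,\bh)$,
\begin{equation}\label{eq:CW}
\langle\cM(\by_1,\bh),\xi\rangle=\Omega([\xi,\by_1]).
\end{equation}
\end{Lemma}

\begin{proof}
If $\xi\in\fg$, pulling back $\bh_0$ by $1+\epsilon\xi$ shows that $\xi\in\ker L$. If $L\eta=0$, then Lemma \ref{lem:green}(1) and (3), with $v=0$ and $\xi=\eta$, give $\eta\in\fg$. So $\fg$ is closed under $*$. The bundle parts of its elements are then parallel, so $\fg$ is finite dimensional.

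Write $\by_1=\by_0+\bu$ and $\by_1^\dagger=\by_0^\dagger+\bx$. Then
\[
\cM_E=\tfrac i{2\pi}\bigl(D_0'u_E+D_0''x_E+[u_E,x_E]\bigr).
\]
The $(0,1)$ part of $u_E$ is Schwartz, and by \eqref{eq:tailid} the background solution has $\tr(\xi_0B)=0$. Stokes' theorem gives
\[
\int_{X_T}\tr(\cM_E\,\xi_E)=\frac i{2\pi}\int_{X_T}\tr([\xi_E,u_E]\wedge x_E)+\tr(\xi_0B(T))+o(1).
\]
Since $\xi_0$ commutes with $A^{\circ*}$, equation \eqref{eq:nahm} gives
\[
\tr(\xi_0B(T))=\tr(\xi_0B(T_0))-2\int_{T_0}^T\tr\bigl([\xi_0,A](A^\dagger-A^{\circ*})\bigr)\,d\tau .
\]
Now add $\sum_{j\ge1}\tr(\xi_jm_j)$ and use \eqref{eq:tailid}. In that identity $\by_1^\dagger$ may be replaced by $\bx$, because $\xi$ commutes with $\by_0^\dagger$.
\end{proof}

\begin{Proposition}\label{prop:image}
A tuple $\rho=(\rho_E,\rho_1,\rho_2,\dots)$ with $\rho_E$ Schwartz lies in the image of $L$ if and only if $\langle\rho,\fg\rangle=0$.
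\end{Proposition}

\begin{proof}
Necessity is \eqref{eq:CW} with $\by_1=\by_0$. For sufficiency we may take $\rho$ and $\eta$ hermitian. Write $\delta$ for the variation along $\eta$. Then \eqref{eq:tailid} gives
\begin{equation}\label{eq:taillin}
\tr(\xi_0\,\delta B_0)+\sum_{j\geq1}\tr(\xi_j\,\delta m_j)=\{[\xi,\by_0],[\eta,\by_0]^\star\}_\tail .
\end{equation}
With $\eta_0=0$, the map $(\eta_j)_{j\geq1}\mapsto(\delta m_j)$ is therefore self-adjoint with kernel $\{\xi\in\fg:\xi_E=0\}$. Both $(\rho_j)$ and the contribution of any $\eta_0$ are orthogonal to this kernel. So $\delta m_j=\rho_j$ can be solved for each value of $\eta_0$. Extend one solution to an element of $\fT$ by cutting off the corresponding linearized Nahm solution. Subtracting its image, we may assume that all $\rho_j$ vanish.

\smallskip
\noindent\textbf{Claim.} Suppose $\eta_E$ is hermitian, $|\eta_E|_{h_0}=O(\tau^{1/2})$, and $D_0''D_0'\eta_E$ is Schwartz. Then $\eta_E$ is the bundle part of an element of $\fT$ with all $\delta m_j=0$.

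\smallskip
Linear elliptic estimates on the rescaled disks of Lemma \ref{lem:base}, together with \eqref{eq:symbol}, show that $\eta_E$ is moderate. Hence $\eta_E\equiv\sigma(\tau)$ for an exact solution $\sigma$ of the linearized Nahm equation. Solve $\delta m_j=0$ with $\eta_0=\sigma(T_0)$, and let $\eta_0(\tau)$ be the linearized tail flow. We have $\delta B=-\frac12\eta_0'+[B,\eta_0]$, so \eqref{eq:taillin} gives
\[
(\tr\eta_0^2)'=-4\tr(\eta_0\,\delta B)\leq0 .
\]
Thus $\sigma-\eta_0$ solves the linearized equation, vanishes at $T_0$, and grows sublinearly. By the K\"ahler identities, $D''D'$ for a solution of the Hitchin equation is a constant multiple of $\nabla^*\nabla$ plus a nonnegative operator of order zero. Kato's inequality shows that $|\sigma-\eta_0|$ is convex. So it vanishes, and the claim follows.

Consider now the Dirichlet form $\|D_0'\xi\|_{L^2}^2+\|D_0''\xi\|_{L^2}^2$ on $X^\times$. Its kernel consists of parallel sections. By the claim these extend to elements of $\ker L=\fg$, so $\rho_E$ annihilates them. By the inequalities of Kato and Hardy and by Rellich's lemma, the form controls $\int(1+\tau^2)^{-1}|\xi|^2$ modulo its kernel. The Lax--Milgram theorem gives a hermitian solution of $\frac i{2\pi}D_0''D_0'\eta_E=\rho_E$ for which this integral is finite.

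Finally, $\Delta|\eta_E|\geq-C|\rho_E|$. The disk of radius $T/2$ in the half plane covers the cylinder $O(T)$ times, so the mean value inequality there gives $|\eta_E|^2=O(T)$. The claim applies and finishes the proof.
\end{proof}

\subsection{Reduction to finite dimensions}
Let $G$ be the group of units of $\fg$. It is connected and reductive. The action $t^\Lambda$ fixes $\by_0$, so it normalizes $G$. Put $\hat G=G\rtimes\C^*$, where $q\in\C^*$ acts by $t^\Lambda$, and put $\chi(g,q)=q^N$. The tangent space of $\cY$ at $\by_0$ is a union of finite dimensional algebraic $\hat G$-modules. We now use the terminology of Appendix \ref{app}.

\begin{Lemma}[{\sc Slice}]\label{lem:slice}
After conjugating $\by$ by an element of $\fA^\times$, we can write $\by=\by_0+P(u)$, where:
\begin{enumerate}
\item $u$ lies in a finite dimensional $\hat G$-module $V$ of tangent vectors which satisfy the linearized relations, and $V\cap[\fA,\by_0]=0$;
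\item $P$ is an equivariant polynomial map on $V$ with $P(v)=v+O(v^2)$;
\item $u$ is stable, and $t^\Lambda u\to0$ as $t\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\by=\by_0+\bu$, so that $\bu$ has only positive weights. Choose a $\hat G$-invariant complement to $[\fA,\by_0]$. If $\xi\in\fA$ has weight $j>0$, conjugation by $1+\xi$ adds $[\xi,\by_0]$ to $\bu$ in weight $j$ and changes nothing in lower weights. After finitely many such steps, $\bu$ lies in the complement. Let $U$ be the $\hat G$-module it generates.

The relations for $\by_0+\bu$ read $\ell(\bu)+Q(\bu)=0$, where $\ell$ is linear, $Q$ is quadratic, and both are equivariant. Let $V=U\cap\ker\ell$. Choose an equivariant linear map $r$ into $U$ with $\ell r\ell=\ell$ on $U$. Then $u=\bu+rQ(\bu)$ lies in $V$ and has positive weights.

Define $P_0(v)=v$ and $P_{l+1}(v)=v-rQ(P_l(v))$. The lowest weight of $P_l(u)-\bu$ increases strictly with $l$. So $P=P_l$ satisfies $P(u)=\bu$ for large $l$.

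For stability, let $\nu$ be a one-parameter subgroup of $G$ such that $\nu(s)u$ converges as $s\to0$. Then $\nu(s)\bu$ also converges. Let $\pi\in\fg$ be the projection onto the weight spaces of $\nu$ of weight at least some given value. The image of $\pi$ is invariant under $\by$.

The bundle part of this image is a direct summand of $(\dbar_0,\Phi_0)$, so it has parabolic degree zero. Since $\dbar_E\equiv\dbar_0$, the Chern--Weil formula for the parabolic degree \cite[\S6]{Simpson90} shows that it also has degree zero in $\cE(\alpha)$. By stability of $(\cE(\alpha),\Phi)$, $\pi_E$ is $0$ or $1$. In the first case $\pi=0$, because the $a_j$ are injective. In the second case $\pi=1$, because the $b_j$ are surjective. So $\nu$ is scalar and fixes $u$.
\end{proof}

Fix a nonzero compactly supported $2$-form $\omega\geq0$ on $X^\times$. Put
\[
\xi\omega=(\xi_E\omega,\xi_1,\xi_2,\dots),\qquad \Tr\xi=\langle\xi\omega,1\rangle .
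\]
The form $\Tr(\xi\eta)$ on $\fg$ is invariant, and it is positive definite on hermitian elements.

\begin{Proposition}[{\sc Reduction}]\label{prop:reduction}
There are an admissible metric $\bh(v)=\bh_0H$ for $\by_0+P(v)$ and a hermitian $\fg$-valued series $\zeta(v)$, both formal in $v$ and $\bar v$, such that
\begin{equation}\label{eq:LS}
\cM(\by_0+P(v),\bh(v))=\zeta H\omega,\qquad \Tr\bigl((H-1)\fg\bigr)=0 .
\end{equation}
Moreover, $\zeta$ is a formal moment map in the sense of Definition \ref{def:moment}.
\end{Proposition}

\begin{proof}
Write the first equation as $\cM H^{-1}=\zeta\omega$, so that both sides are hermitian. Suppose it has been solved in degrees less than $d$. The admissible choices for each coefficient of $H$ of degree $d$ form an affine space over $\fT$. The equation for that coefficient has the form $L\eta-\zeta_d\omega=\rho$, with $\rho$ known. By Lemma \ref{lem:kernel} and Proposition \ref{prop:image}, it has a unique solution satisfying the second condition in \eqref{eq:LS}. Uniqueness keeps $H$ and $\zeta$ hermitian.

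Since $\fg$ is an algebra, \eqref{eq:LS} and \eqref{eq:CW} give, for $\xi\in\fg$,
\[
\Tr(\zeta\xi)=\Tr(\zeta H\xi)=\Omega([\xi,P(v)])=\Omega\bigl(dP_v(\xi v)\bigr).
\]
This is (M1). As $\Omega$ vanishes at $v=0$, it also shows that $\zeta$ has no linear term. So $\cM=0$ to first order.

Let $V'$ be the invariant complement of $V^G$. Its elements are closed, because the coordinates $c_j$ are $G$-invariant. Let $\eta(v)$ be the part of $H$ linear in $v$, and use it to define $\hat v_T$. By Lemma \ref{lem:green}(1) and (2), for $v_1,v\in V'$ the part of $\Omega(v_1)$ linear in $\bar v$ is
\[
(v_1,v):=\lim_{T\to\infty}(\hat v_{1,T},\hat v_T)_T .
\]
This is a nonnegative hermitian form. It is definite by Lemma \ref{lem:green}(3), since $V\cap[\fA,\by_0]=0$. The part of $\Tr(\zeta\xi)$ of bidegree $(1,1)$ on $V'$ is $(\xi v,v)$, which is (M2).
\end{proof}

\section{Conformal limits}\label{sec:limits}

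\subsection{The formal solution}

\begin{Proposition}\label{prop:formal}
After conjugating $\by$ by an element of $\fA^\times$ and changing the grading $\lambda$ and the integer $N$, the following holds. The family $\by(t)=t^\Lambda\by$ is polynomial in $q$, with $\by(0)=\by_0$. It has an admissible metric $\bh^{\mathrm f}=\bh_0H(q,\bar q)$, formal in $q$ and $\bar q$, with $H(0,0)=1$ and $\cM(\by(t),\bh^{\mathrm f})=0$.
\end{Proposition}

\begin{proof}
Proposition \ref{prop:finite} gives $g\in G$, a new grading $\Lambda$, and a formal $G$-valued series $\gamma$ with $\zeta(\gamma t^\Lambda gu)=0$. Replace $\by$ by $g\by$, so that $t^\Lambda\by=\by_0+P(t^\Lambda gu)$. Take for $\bh^{\mathrm f}$ the pullback of $\bh(\gamma t^\Lambda gu)$ by $\gamma$.
\end{proof}

The conjugations made so far are independent of $t$, so they do not affect the theorems.

\subsection{Comparison with the harmonic metric}
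For $q\neq0$ and $R=|t|$, the metric
\[
h(q)=h_R(t^{-\lambda}\,\cdot\,,t^{-\lambda}\,\cdot\,)
\]
is harmonic for the bundle part of $\by(t)$. Normalize $h_R$ by requiring $\det h(q)=\det h_0$ at a fixed point of $X^\times$. This condition depends only on $|q|$. Multiply $\bh^{\mathrm f}$ by a scalar series so that its bundle part $h^{\mathrm f}$ satisfies the same condition.

\begin{Proposition}[{\sc Taylor expansion}]\label{prop:compare}
The series $h^{\mathrm f}$ is the asymptotic expansion of $h(q)$ as $q\to0$.
\end{Proposition}

\begin{proof}
Fix a large integer $M$. A superscript $M$ denotes truncation to total degree less than $M$. The symbol $C_0$ stands for exponents independent of $M$, which may change from line to line. Other constants may depend on $M$, but not on $q$.

\emph{Step 1: an exact solution on the cusps.} Let $\sigma=(\sigma_j)$ be hermitian for the metrics $k_j^M$, with $\sigma_0=0$ and $|\sigma|\leq1$. Consider $\mathsf e$ for the tail of $\by(t)$ along $k_j^Me^{s\sigma_j}$, $0\leq s\leq1$. Its derivative at $0$ is $O(|q|^M|\sigma|)$. Its second derivative is the squared norm of the tail part of $[\sigma,\by(t)]$.

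The maps $a_j(t)$ are polynomial and are injective for $q\ne0$, so they have left inverses of norm $O(|q|^{-C_0})$. By induction on $j$, the second derivative is at least $c|q|^{C_0}|\sigma|^2$. Hence $\mathsf e$ has a local minimum with $\sigma=O(|q|^{M-C_0})$.

Let $k^q(\tau)$ be the solution of Nahm's equation given by the flow from this minimum. By Lemma \ref{lem:flow}(3) and \eqref{eq:nahm}, $(k^q)^{\pm1}$ is tempered uniformly in $q$.

\emph{Step 2: an approximate solution.} Let $k^M(\tau)$ be the truncation of the formal Nahm solution. Its coefficients are tempered, so we can choose $\epsilon=\epsilon(M)>0$ such that the following holds for $T_0\leq\tau\leq|q|^{-\epsilon}$. The variables $(Z,\tilde A)$ of $k^M$ are within $O(|q|^{1/2})$ of those of $k^\circ$, and they solve \eqref{eq:auto} up to $O(|q|^{M-1})$.

The Cauchy data of $k^q$ and $k^M$ differ by $O(|q|^{M-C_0})$. Gronwall's inequality in $s=\log\tau$ loses only a fixed power of $\tau$. So on this interval $k^q-k^M$ and its first two derivatives are $O(|q|^{M-C_0})$. On compact sets the same holds for all derivatives.

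Let $\phi$ be a cutoff equal to $0$ on $X_{T_0}$ and to $1$ for $\tau\geq T_0+1$. Put
\[
h^\app=h^M+\phi\,(k^q-k^M).
\]
Then $h^\app\equiv k^q$ uniformly in $q$, and $h^\app\to h_0$ on compact sets. So for small $q$ this is a metric, and $(h^\app)^{\pm1}$ is uniformly tempered.

For $\tau\leq|q|^{-\epsilon}$, the error $\cM_E(h^\app)$ is $O(|q|^{M-C_0}\tau^{C})$. For $\tau\geq|q|^{-\epsilon}$, we use that the error is uniformly Schwartz, because $k^q$ is an exact solution. After decreasing $\epsilon$, these two bounds give
\begin{equation}\label{eq:error}
|\cM_E(h^\app)|\leq\varepsilon\,\tau^{-4},\qquad\varepsilon=O(|q|^{M-C_0}),
\end{equation}
where $\tau$ is read as $T_0$ on $X_{T_0}$.

\emph{Step 3: the true solution.} Write $h(q)=h^\app J$. By (H1), $\log\tr J=O(\log\tau)$ for fixed $q$. By (H2) and \eqref{eq:error}, $\log\tr J+C\varepsilon\tau^{-2}$ is subharmonic for $\tau\geq T_0$. It is therefore bounded by its maximum on $\tau=T_0$. The mean value inequality then gives
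\begin{equation}\label{eq:sup}
\sup\tr J\leq C\|J\|_{L^2(X_{T_0+1})}.
\end{equation}

Rescale $J$ so that $\sup\tr J=1$. Integrate the first inequality of (H2) against cutoff functions of $\tau/T$, whose Laplacians have $L^1$ norm $O(1/T)$. This gives $\|D''J\|_{L^2}^2\leq C\varepsilon$.

Now apply (H4) to $t^{-\lambda}Jt^\lambda$. The conjugation and the scaling of $\Phi$ cost a factor $|q|^{-C_0}$. The weight $e^{-\delta\tau}$ absorbs the polynomial growth of $(h^\app)^{\pm1}$. We obtain a scalar $c$ such that, for every $T$,
\[
\|J-c\|_{L^2(X_T)}=O(|q|^{M/2-C_0}).
\]
We may take $c$ real, and by \eqref{eq:sup} it is bounded below by a positive constant.

The function $\log\det J$ is bounded above, is bounded below at some point of $X_{T_0}$, and has Laplacian $O(\varepsilon)$. By Harnack's inequality it is bounded on compact sets. So $J^{\pm1}$ is locally bounded, uniformly in $q$, and (H3) bounds all its derivatives. Interpolation gives $J/c-1=O(|q|^{M/4-C_0})$ in $C^l(X_T)$ for all $l$ and $T$.

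The normalization of the determinants fixes the scalar up to the same error. Hence $h(q)-h^M=O(|q|^{M/4-C_0})$ in these norms. Since $M$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Existence of the limit}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:metric}]
Part (1) of Theorem \ref{thm:metric} is contained in Propositions \ref{prop:degenerate} and \ref{prop:formal}.

The metric $h(e^{i\vartheta}q)$ is the pullback of $h(q)$ by $e^{-iN\vartheta\lambda}$. Letting $q\to0$ shows that $\lambda$ is self-adjoint for $h_0$. Therefore
\[
S:=R^{-2\lambda}h_0^{-1}h_R=t^{-\lambda}\bigl(h_0^{-1}h(q)\bigr)t^\lambda\ \sim\ \sum_{a,b\geq0}q^a\bar q^{\,b}\,t^{-\lambda}H_{ab}\,t^\lambda ,
\]
where $H_{ab}$ are the coefficients of the bundle part of $H$. The left side depends only on $|q|$. By uniqueness of asymptotic expansions, $H_{ab}$ has weight $(a-b)/N$. So
\[
S\sim\sum_{b\geq0}R^{2b/N}S_b,\qquad S_b=\sum_aH_{ab},
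\]
and each sum over $a$ is finite. Since $S_0-1$ has positive weights, $S_0$ is unipotent. This proves (2).

Write $\dbar_E+\Phi=D_0''+\sum_{j>0}(\beta_j+\varphi_j)$. Here $\beta_j$ has type $(0,1)$ and $[\lambda,\beta_j]=j\beta_j$, while $\varphi_j$ has type $(1,0)$ and $[\lambda,\varphi_j]=(j-1)\varphi_j$. From $h_R=h_0R^{2\lambda}S$ we get
\[
\partial_E^{h_R}=S^{-1}\circ\Bigl(\partial_0-\sum_jR^{2j}\beta_j^*\Bigr)\circ S,\qquad
R^2\Phi^{*_{h_R}}=S^{-1}\Bigl(\Phi_0^*+\sum_jR^{2j}\varphi_j^*\Bigr)S .
\]
This proves (3), and it proves Theorem \ref{thm:main} for stable Higgs bundles. In the polystable case, $D_{R,\hbar}$ is the direct sum of the families of the stable summands.
\end{proof}

\subsection{Extension across the punctures}

\begin{proof}[Proof of Theorem \ref{thm:table}]
We may assume that $(\cE(\alpha),\Phi)$ is stable. The limiting $\hbar$-connection is
\[
\dbar_\hbar=\dbar_E+\hbar S_0^{-1}\Phi_0^*S_0,\qquad\nabla_\hbar=\hbar\,S_0^{-1}\circ\partial_0\circ S_0+\Phi .
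\]
Since $S_0$ is moderate, there are tempered $\fl$-valued functions $\mathsf B(\tau)$ and $\mathsf C(\tau)$ with
\[
\dbar_\hbar\equiv\dbar_0+\hbar\mathsf C\,d\bar w,\qquad\nabla_\hbar\equiv\hbar\partial+(A-\hbar\mathsf B)\,dw .
\]

Apply Lemma \ref{lem:flow}(2) to the formal solution and set $\bar q=0$. The conjugates of the numbers $tc_j$ vanish. The operator $D'$ becomes $H(q,0)^{-1}D_0'H(q,0)$, which is polynomial in $q$ and equals $S_0^{-1}D_0'S_0$ at $q=1$. Hence, on each block and modulo Schwartz terms, $A-\hbar\mathsf B-\hbar^2\mathsf C$ has the same characteristic polynomial as $A$.

If $f$ is moderate, the equation $\partial_{\bar w}\xi=f$ has a moderate solution on the cusp. Indeed, integrate the Fourier modes of positive frequency from infinity and the others from $T_0$. The difference $\dbar_\hbar-\dbar_0$ is moderate and has positive weights. Solving one weight at a time gives a moderate $g_\hbar$ with $g_\hbar\dbar_\hbar g_\hbar^{-1}=\dbar_0$ on the cusp. It is polynomial in $\hbar$, and $g_\hbar-1$ has positive weights.

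Use $g_\hbar$ to glue in the parabolic bundle underlying $\by_0$. The resulting extension has weights $\alpha$, and it depends holomorphically on $\hbar$. At $\hbar=0$ it is $\cE(\alpha)$, because holomorphic maps of polynomial growth are parabolic.

In the new gauge $\nabla_\hbar=\hbar\partial+Q\,dw$, where $Q$ is holomorphic and moderate. So $Q$ converges exponentially to some $Q_\infty\in\fl$. In the frame $s_l=z^{\alpha_l}e_l$, the connection is logarithmic, its residue preserves the flag, and its graded residue is $\hbar\alpha-Q_\infty$. Since $g_\hbar^{-1}\partial_wg_\hbar\equiv g_\hbar^{-1}\partial_{\bar w}g_\hbar\equiv\hbar\mathsf C$, we have
\[
Q\equiv g_\hbar(A-\hbar\mathsf B-\hbar^2\mathsf C)g_\hbar^{-1}.
\]
Thus $Q_\infty$ has the eigenvalues $-\mu$ of $A$ on each block. This gives the table.

Finally, $t^\lambda(\dbar_\hbar,t\nabla_\hbar)t^{-\lambda}$, glued by $t^\lambda g_\hbar t^{-\lambda}$, is a holomorphic family of parabolic logarithmic $t\hbar$-connections over $q\in\C$. Its fiber at $0$ is $(\dbar_0,\Phi_0)$. This identifies the associated Hodge bundle. The remaining assertions follow because semistability and stability are open conditions.
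\end{proof}

\appendix
\section{Formal moment maps}\label{app}

This appendix is independent of the rest of the paper. Let $\hat G$ be a connected complex reductive group with a nontrivial character $\chi$, and let $G$ be the identity component of $\ker\chi$. Fix a maximal compact subgroup of $G$, which defines an adjoint $*$ on the Lie algebra $\fg$. Fix also an invariant bilinear form $\langle\,,\rangle$ on $\fg$ that is positive definite on hermitian elements.

A \emph{grading} is a rational multiple $\Lambda$ of the generator of a one-parameter subgroup of $\hat G$, normalized by $d\chi(\Lambda)=1$. Series in $t$ are power series in $t^{1/N}$ and $\bar t^{1/N}$ for some $N$. We pass to a finite cover of $\hat G$ whenever a root of $\chi$ is needed.

Let $V$ be a finite dimensional $\hat G$-module, and let $V=V^G\oplus V'$ be its invariant splitting. Call $u\in V$ \emph{stable} if every one-parameter subgroup $\nu$ of $G$ for which $\lim_{s\to0}\nu(s)u$ exists fixes $u$.

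\begin{Lemma}\label{lem:HM}
Suppose $t^\Lambda u$ converges in $V\git G$ as $t\to0$. Then there is a grading $\Lambda_1$ such that $t^{\Lambda_1}u$ converges in $V$ to a point with closed $G$-orbit.
\end{Lemma}

\begin{proof}
Let $O$ be the closed $G$-orbit over the limit. The limit is fixed by $\hat G$, so $O$ is $\hat G$-invariant. Let $\hat G$ act on $V\oplus\C$, using $\chi$ on the second summand. The closure of the orbit of $(u,1)$ has closed image in $(V\git G)\times\C$, so it contains $O\times\{0\}$.

By the Hilbert--Mumford criterion \cite[Thm.\ 1.4]{Kempf}, a closed invariant set that meets an orbit closure can be reached along a one-parameter subgroup. So some one-parameter subgroup takes $(u,1)$ into $O\times\{0\}$ in the limit. The character $\chi$ has positive degree on it.
\end{proof}

\begin{Definition}[{\sc formal moment map}]\label{def:moment}
A \emph{formal moment map} is a hermitian $\fg$-valued formal series $\zeta(t,v)$ in $t$, $v$ and $\bar v$ with the following properties.
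\begin{itemize}
\item[(M1)] There is a $V^*$-valued formal series $\Theta$ with $\langle\zeta,\xi\rangle=\Theta(\xi v)$ for all $\xi\in\fg$.
\item[(M2)] There is a positive definite hermitian form on $V'$ such that, for $t=0$ and $v\in V'$, the part of $\langle\zeta,\xi\rangle$ of bidegree $(1,1)$ in $(v,\bar v)$ is $(\xi v,v)$.
\end{itemize}
\end{Definition}

Since $\zeta$ is hermitian, $\xi^*$ acts on $V'$ as the adjoint of $\xi$ for this form.

\begin{Proposition}\label{prop:finite}
Let $\zeta$ be a formal moment map. Let $u\in V$ be stable, and suppose $t^\Lambda u\to0$ for some grading $\Lambda$. Then there are $g\in G$, a grading $\tilde\Lambda$, and a $G$-valued formal series $\gamma$ in $t$ with $\gamma(0)=1$, such that
\[
t^{\tilde\Lambda}gu\to0\qquad\text{and}\qquad\zeta\bigl(t,\gamma\,t^{\tilde\Lambda}gu\bigr)=0 .
\]
\end{Proposition}

\begin{proof}
We use induction on $\dim G$. Write $u=u^G+u'$ with $u^G\in V^G$ and $u'\in V'$. If $u'=0$, then $\zeta(t,t^\Lambda u)=0$ by (M1). So assume $u'\neq0$. All gradings act in the same way on $V^G$. We may therefore substitute $t^\Lambda u^G$ into $\zeta$ and assume that $V=V'$ and $u=u'$.

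\emph{Step 1: the leading term.} By stability and the Hilbert--Mumford criterion, $u$ is not in the null cone. Choose finitely many homogeneous generators of the $G$-invariant polynomials which are eigenvectors of $\Lambda$. Let $m$ be the least ratio of weight to degree among the generators not vanishing at $u$. Then $m$ is a positive rational number, and $t^{\Lambda-m}u$ has a nonzero limit in $V\git G$.

Apply Lemma \ref{lem:HM} to $V\otimes\chi^{-m}$. This gives a grading $\Lambda_1$ with $t^{\Lambda_1-m}u\to v_1$, where $v_1\neq0$ has closed orbit. By \cite{KN}, after moving $u$, $\Lambda_1$ and $v_1$ by an element of $G$, we have $(\xi v_1,v_1)=0$ for all $\xi\in\fg$. It follows that $|\xi v_1|=|\xi^*v_1|$.

Let $G_1$ be the identity component of the stabilizer of $v_1$. Its Lie algebra $\fg_1$ is closed under $*$, and $\dim G_1<\dim G$ because $V^G=0$. Let $\hat G_1$ be the reductive group generated by $G_1$ and $\Lambda_1$. It acts on $V\otimes\chi^{-m}$ and fixes $v_1$. Choose a $\hat G_1$-invariant complement $V_1$ to $\fg v_1$.

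Act on $u$ successively by exponentials of elements of $\fg$ of increasing positive $\Lambda_1$-weight, removing the component along $\fg v_1$ in one weight at a time. After finitely many steps,
\[
u=v_1+u_1,\qquad u_1\in V_1,\qquad t^{\Lambda_1-m}u_1\to0 .
\]
Since $G_1$ fixes $v_1$, the vector $u_1$ is stable for $G_1$.

\emph{Step 2: rescaling.} By (M1), every monomial of $\zeta$ contains $v$. Since $\zeta$ is hermitian, every monomial also contains $\bar v$. We may thus discard the terms of $\Theta$ that do not contain $\bar v$. It follows that
\[
\tilde\zeta(t,v)=|t|^{-2m}\zeta(t,t^mv)
\]
is a series in $t$ without negative powers, and that its coefficients are polynomials in $v$ and $\bar v$. It satisfies (M1) with $\tilde\Theta=\bar t^{-m}\Theta(t,t^mv)$. Moreover $\langle\tilde\zeta(0,v),\xi\rangle=(\xi v,v)$. In particular, both series can be expanded about $v_1$.

\emph{Step 3: reduction to $G_1$.} For $x\in V_1$, we look for a hermitian series $f(t,x)\in\fg_1^\perp$ without constant term such that
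\[
z:=\tilde\zeta\bigl(t,e^f(v_1+x)\bigr)\quad\text{satisfies}\quad
z_1:=\frac{\sinh\ad f}{\ad f}\,z\in\fg_1 .
\]
The linearization in $f$ at the origin is the form $2(\xi v_1,fv_1)$, which is positive definite on the hermitian part of $\fg_1^\perp$. So $f$ exists by the formal implicit function theorem.

Let $\zeta_1(t,x)$ be the projection of $\Ad(e^{-f})z$ to $\fg_1$. We have $(\sinh\ad f)z=[f,z_1]\in\fg_1^\perp$. Hence $\zeta_1$ is the projection of $(\cosh\ad f)z$, and so it is hermitian. It has the form $(1+O(f^2))z_1$, so $\zeta_1=0$ implies $z=0$.

We check that $\zeta_1$ is a formal moment map for $G_1$ acting on $V_1$. For $\xi\in\fg_1$,
\begin{equation}\label{eq:inherit}
\langle\zeta_1,\xi\rangle=\langle z,\Ad(e^f)\xi\rangle=\tilde\Theta\bigl(e^f\xi(v_1+x)\bigr)=\tilde\Theta(e^f\xi x).
\end{equation}
This is (M1).

For (M2), set $t=0$ and write the linear part of $f$ as $\psi(x)+\psi(x)^*$, with $\psi$ complex linear. The linear part of $z$ lies in $\fg_1$ by construction. It is also orthogonal to $\fg_1$, because $\fg_1v_1=0$. So it vanishes. Its $\bar x$ component gives
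\[
(\xi v_1,\ x+2\psi(x)v_1)=0\qquad\text{for all }\xi\in\fg ,
\]
where we used $([\xi,\psi^*]v_1,v_1)=0$. Thus $x+2\psi(x)v_1=\Pi x$, where $\Pi$ is the orthogonal projection onto $(\fg v_1)^\perp$.

At $t=0$, the quantity \eqref{eq:inherit} equals $(\xi x,e^{2f}(v_1+x))$. Its part of bidegree $(1,1)$ is therefore $(\xi x,\Pi x)=(\Pi\xi x,\Pi x)$. Since $\Pi$ is injective on $V_1$, this proves (M2).

\emph{Step 4: conclusion.} Apply the inductive hypothesis to $\hat G_1$, $V_1\otimes\chi^{-m}$, $\zeta_1$ and $u_1$. We obtain $g\in G_1$, a grading $\tilde\Lambda$ of $\hat G_1$, and a series $\gamma_1$. They satisfy $t^{\tilde\Lambda-m}gu_1\to0$, and $x(t)=\gamma_1t^{\tilde\Lambda-m}gu_1$ solves $\zeta_1=0$. Then
\[
t^{\tilde\Lambda}gu=t^m\bigl(v_1+t^{\tilde\Lambda-m}gu_1\bigr)\to0 .
\]
With $\gamma=e^{f(t,x(t))}\gamma_1$ we get $\zeta(t,\gamma t^{\tilde\Lambda}gu)=|t|^{2m}z=0$. Composing $g$ with the elements of $G$ used in Step 1 completes the proof.
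\end{proof}

\end{document}
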